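\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
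\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\title{Higher vector bundles and iterated algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $n$-vector spaces form a higher category whose morphisms are matrices of $(n-1)$-vector spaces. We show that bundles of $n$-vector spaces, defined over acyclic covers of the base, are the cocycles for the iterated algebraic $K$-theory $K^{(n-1)}(ku)$. This was known for $n \leq 2$. It answers a question of Lind, Sati and Westerland, and it describes a multiplicative cohomology theory of each positive chromatic height in terms of bundles. The proof rests on a comparison theorem: over any semiring space, the weakly invertible matrices have the same stable classifying space as the invertible matrices over the associated ring spectrum.
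\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Differential forms and vector bundles supply cocycles for cohomology theories of chromatic heights zero and one. At height two there is the algebraic $K$-theory $K(ku)$ of connective complex $K$-theory, whose cocycles are made from $2$-vector bundles. The sequence continues with the commutative ring spectra
\[
\fa_1 = ku, \qquad \fa_n = K(\fa_{n-1}) = K^{(n-1)}(ku),
\]
and one expects the cocycles for $\fa_n$ to be made from $n$-vector bundles. The question is raised by Lind, Sati and Westerland \cite[\S 5]{LSW}; see also Rognes \cite{Rog}. To our knowledge it has been open for every $n \geq 3$. Our main result answers it.

\begin{theorem}\label{thm:main}
Let $n \geq 1$. For every finite CW complex $X$ there is a natural isomorphism of rings
\[
\fa_n^0(X) \cong \mathrm{Gr}[\text{lifted $n$-vector bundles over $X$}],
\]
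where the right side is the Grothendieck ring formed with direct sum and tensor product. It is induced by an equivalence of $E_\infty$ ring spectra between $\fa_n$ and the group completion of the classifying space of $n$-vector bundles.
\end{theorem}

\noindent The definitions are given in \S\S\ref{sec:higher}--\ref{sec:lifted}. In brief, a $1$-vector space is a finite-dimensional complex vector space. For $n \geq 2$, an $n$-vector space is specified by a finite basis, and a morphism is a matrix of $(n-1)$-vector spaces. A morphism is \emph{weakly invertible} if the ranks of its entries form an integer matrix of determinant $\pm 1$. An $n$-vector bundle is glued together along weakly invertible morphisms, with the cocycle condition holding up to weakly invertible morphisms one level down, and so on. A \emph{lifted} bundle over $X$ is a bundle over a space $Y$ equipped with a map $Y \arr X$ whose homotopy fibers have the homology of a point.

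The theories in Theorem \ref{thm:main} reach every positive chromatic height. At a fixed prime, the height of an $E_\infty$ ring $R$ is the largest $h$ with $T(h) \wedge R \neq 0$. If $R$ has height $h \geq 0$, then $K(R)$ has height $h+1$. This is the redshift theorem of Burklund, Schlank and Yuan \cite{BSY}, which builds on \cite{CMNN, LMMT, Yuan}. Hence lifted $n$-vector bundles define a cohomology theory of height exactly $n$ at every prime.

The closest earlier work concerns $n = 2$. Baas, Dundas and Rognes \cite{BDR} introduced bundles of the $2$-vector spaces of Kapranov and Voevodsky \cite{KV}, together with the condition of weak invertibility. They conjectured that the $K$-theory of weakly invertible matrices over a symmetric bimonoidal category agrees with the $K$-theory of the associated ring spectrum \cite[\S 5]{BDR}. With Richter, they proved this for topological bimonoidal categories which are groupoids and whose translation functors $X \oplus (-)$ are faithful \cite{BDRR, BDRR2}. That gives Theorem \ref{thm:main} for $n = 2$, apart from the products. Osorno \cite{Os} showed that their equivalence is one of infinite loop spaces.

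Our starting point is the work of Lind \cite{Lind}, which extends ideas of Karoubi \cite{Kar} and of \cite{BDR}. For a connective ring spectrum $R$, he classifies bundles of free $R$-modules by the spaces $B\GL_k(R)$, and shows that allowing acyclic covers of the base accounts exactly for the plus construction. Thus the cocycles for $\fa_n$ are lifted bundles of $\fa_{n-1}$-modules. The fibers of such a bundle still involve $n-2$ nested plus constructions, whereas the definition of an $n$-vector bundle involves none. We show that the two kinds of bundle are nevertheless stably the same (Theorem \ref{thm:decat}). A single acyclic cover therefore suffices, whatever the value of $n$.

This follows from a general comparison theorem. A \emph{semiring space} $R$ has a coherently commutative addition and a coherently associative multiplication which distributes over it. Its additive group completion $\ol{R}$ is a connective ring spectrum. Let $\GL_k(R)$ be the monoid of those $k \times k$ matrices over $R$ which become invertible over $\pi_0 \ol{R}$. This monoid is usually far from grouplike.

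\begin{theorem}\label{thm:comparison}
For every semiring space $R$, the map
\[
\colim_k B\GL_k(R) \arr \colim_k B\GL_k(\ol{R})
\]
is an equivalence.
\end{theorem}

When $R$ is the classifying space of a bimonoidal category, this is the comparison conjectured in \cite{BDR}, with neither of the hypotheses of \cite{BDRR}. The added generality lets us iterate, since the weakly invertible morphisms of $2$-vector spaces already fail to form a groupoid.

As in \cite{BDRR}, we contract the fiber of the comparison map by doubling the size of the matrices, so that a formal difference $y - z$ can be traded for the block matrix $\left(\begin{smallmatrix} y & z \\ 1 & 1 \end{smallmatrix}\right)$. That device is theirs. The new step is to let a monoid of affine transformations act on these block matrices. Taking homotopy orbits for the translations then performs the group completion. No explicit model of $\ol{R}$ and no explicit contracting homotopy are needed.

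Throughout, $n$-vector spaces are understood in coordinates, as in \cite{KV, BDR}. Other notions have been proposed, including one sketched in \cite{LSW} using enriched categories, and we do not compare them with this one.

\subsection*{Outline}
In \S\ref{sec:semirings} we recall semiring spaces and prove two lemmas on homotopy orbits. Theorem \ref{thm:comparison} is proved in \S\ref{sec:affine}. In \S\ref{sec:higher} we construct the higher categories of $n$-vector spaces and identify their group completions. We define and classify $n$-vector bundles in \S\ref{sec:classification}, and we complete the proof of Theorem \ref{thm:main} in \S\ref{sec:lifted}.

\subsection*{Conventions}
Except when simplicial sets are named explicitly, we work in the $\infty$-category of spaces. Limits, colimits and fibers are the homotopy invariant ones. Monoids are $E_1$ monoids and commutative monoids are $E_\infty$ monoids. We use the same symbol for a connective spectrum and its infinite loop space.

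\section{Semiring spaces and weakly invertible matrices}\label{sec:semirings}

Let $\CMon$ be the $\infty$-category of commutative monoids in spaces. Finite sums and finite products agree in $\CMon$. We use the following results of Gepner, Groth and Nikolaus \cite[\S\S 4--8 and Appendix B]{GGN}.
\begin{itemize}
\item[(G1)] $\CMon$ is a presentable, closed symmetric monoidal $\infty$-category. Its unit is the groupoid $\bF = \coprod_k B\Sigma_k$ of finite sets. Group completion $M \mapsto \ol{M}$ is a symmetric monoidal localization onto connective spectra.
\item[(G2)] Commutative monoids in $\Cat$ have a tensor product of the same kind. In either setting, a (commutative) \emph{semiring} is a (commutative) algebra for the tensor product. Accessible functors between spaces and $\Cat$ which preserve finite products carry semirings to semirings, naturally in the functor.
\item[(G3)] A symmetric monoidal $\infty$-category with finite coproducts, over which the tensor product distributes, is functorially a commutative semiring in $\Cat$.
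\end{itemize}
In particular, $\bF$ is the initial commutative semiring space, and every semiring space has a semiring map $R \arr \ol{R}$ to a connective ring spectrum. Limits and sifted colimits of semiring spaces are computed on underlying spaces \cite[\S\S 3.2.2--3.2.3]{HA}.

Let $\Mod_R$ be the $\infty$-category of right $R$-modules in $\CMon$. Its finite sums and products agree, and we denote them by $\oplus$. Let $\Free(R)$ be the full subcategory on the modules $R^k$. The mapping space $\Map(R^l, R^k)$ is the space $R^{k \times l}$ of matrices, and composition is matrix multiplication.

\begin{definition}
A square matrix over $R$ is \emph{weakly invertible} if its image over the ring $\pi_0 \ol{R}$ is invertible. We write $\GL_k(R) \subset \End(R^k)$ for the submonoid of weakly invertible matrices, which is a union of components. The functor $(-) \oplus R$ gives the stabilization maps $\GL_k(R) \arr \GL_{k+1}(R)$.
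\end{definition}

For a ring spectrum this is the usual grouplike monoid $\Aut(R^k)$. Suppose that $R$ is a connective $E_\infty$ ring with $\pi_0 R = \bZ$. Its finitely generated projective modules are free, so its connective algebraic $K$-theory is the group completion
\begin{equation}\label{eq:K}
K(R) = \ol{\Free(R)^{\simeq}}
\end{equation}
of the maximal subgroupoid of $\Free(R)$. By (G1)--(G3), this is again an $E_\infty$ ring. See \cite[\S 8]{GGN}, and \cite[VI.7]{EKMM} for the comparison with Waldhausen's definition.

For a monoid $G$ and a left $G$-space $Z$, we write $Z_{hG}$ for the bar construction $B(\ast, G, Z)$. The space $G_{hG}$ is contractible. If $G \arr H$ is a map of monoids and $H$ is grouplike, then the fiber of $BG \arr BH$ is naturally equivalent to $H_{hG}$.

The first lemma is a form of Quillen's $S^{-1}S$ construction \cite{Gr}.

\begin{lemma}\label{lem:differences}
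Let a commutative monoid $M$ act on $M \times M$ and on $\ol{M} \times \ol{M}$ by diagonal translation. Then $(M \times M)_{hM} \arr (\ol{M} \times \ol{M})_{hM}$ is an equivalence.
\end{lemma}

\begin{proof}
The product in $\CMon$ is also the coproduct. Hence for any map $M \arr L$ in $\CMon$, the bar construction $B(\ast, M, L)$ is the cofiber of that map in $\CMon$. The cofiber of the diagonal $M \arr M \times M$ is grouplike, because $(y,z) + (z,y)$ lies on the diagonal in $\pi_0$. The cofiber of $M \arr \ol{M} \times \ol{M}$ is also grouplike. It is therefore enough to check that the map between them is an equivalence after group completion. Group completion preserves cofibers and finite sums, so it takes both to the cofiber of the diagonal of $\ol{M}$.
\end{proof}

The second lemma lets us form homotopy orbits in two stages.

\begin{lemma}\label{lem:stages}
Let $t \colon M \arr P$, $q \colon P \arr G$ and $s \colon G \arr P$ be maps of monoids such that $qt$ is trivial as a map of monoids and $qs \simeq \id$. Suppose that
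\[
M \times G \arr P, \qquad (x,a) \longmapsto t(x)s(a),
\]
is an equivalence of spaces. If a map $Z \arr Z'$ of left $P$-spaces induces an equivalence $Z_{hM} \arr Z'_{hM}$, then it induces an equivalence $Z_{hP} \arr Z'_{hP}$.
\end{lemma}

\begin{proof}
The trivialization of $qt$ gives a map of right $P$-spaces $B(\ast, M, P) \arr G$. By hypothesis $P$ is the free left $M$-space on $G$, so $s$ induces an equivalence $G \arr B(\ast, M, P)$. The composite of these two maps is $qs$. Thus $B(\ast, M, P) \simeq G$ as right $P$-spaces. Associativity of the bar construction now gives natural equivalences of spaces
\[
B(G, P, Z) \simeq Z_{hM} \qquad \text{and} \qquad B(G,P,Z)_{hG} \simeq Z_{hP}.
\]
By the first, the map of $G$-spaces $B(G,P,Z) \arr B(G,P,Z')$ is an equivalence. The second then gives the conclusion.
\end{proof}

\section{Affine matrices and the comparison theorem}\label{sec:affine}

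In this section we prove Theorem \ref{thm:comparison}. We first define translations in a way that makes their coherence automatic.

\begin{construction}\label{con:translation}
Let $A$ be a commutative monoid object in an $\infty$-category with finite products and terminal object $1$. The presheaf $\Map(-,A)$ takes values in commutative monoids, and it receives a homomorphism from the constant presheaf on $\Map(1,A)$. So $\Map(1,A)$ acts on it by translation. By the Yoneda lemma this action is a map of monoids
\[
t \colon \Map(1,A) \arr \End(A).
\]
By construction, the resulting action on $\Map(Y,A)$ is translation along the homomorphism $\Map(1,A) \arr \Map(Y,A)$.

The map $t$ is natural for functors $\Phi$ which preserve the finite powers of $A$, including the empty power. Indeed, $\Map(-,A) \arr \Map(\Phi(-), \Phi A)$ is then a map of presheaves of commutative monoids, so it commutes with translations. Its adjoint under left Kan extension along $\Phi$ is the identity of $\Map(-, \Phi A)$, which is therefore equivariant.
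\end{construction}

Fix a semiring space $R$ and an integer $k \geq 1$. Let $U$ and $U'$ be two copies of $R^k$. Let $G = \GL_k(R)$, acting on $U'$, and let $M = \Map(U,U') \simeq R^{k \times k}$, regarded as a commutative monoid under \emph{addition}. In the $\infty$-category of $R$-modules over $U$, consider the projection and the fold map
\[
A = (U' \oplus U \arr U), \qquad T = (U \oplus U \arr U).
\]
For any module $Y$ over $U$ we have $\Map_{/U}(Y,A) \simeq \Map(Y,U')$. In particular, the endomorphisms of $A$ and the maps $T \arr A$ are, respectively, the block matrices
\begin{equation}\label{eq:blocks}
\begin{pmatrix} a & x \\ 0 & 1 \end{pmatrix}
\qquad \text{and} \qquad
\begin{pmatrix} y & z \\ 1 & 1 \end{pmatrix},
\end{equation}
with $a \in \End(U')$ and $x, y, z \in M$.

\begin{definition}
The \emph{affine monoid} $P \subset \End_{/U}(A)$ and the left $P$-space $Z \subset \Map_{/U}(T,A)$ consist of the components whose underlying $2k \times 2k$ matrices are weakly invertible. We write $\ol{P}$ and $\ol{Z}$ for the same constructions over $\ol{R}$.
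\end{definition}

The first matrix in \eqref{eq:blocks} lies in $P$ exactly when $a \in G$. The second lies in $Z$ exactly when $y - z$ is invertible over $\pi_0 \ol{R}$. The monoid $\ol{P}$ is grouplike, and $\ol{Z}$ is a space of equivalences. Extension of scalars gives a map of monoids $P \arr \ol{P}$ and a map of $P$-spaces $Z \arr \ol{Z}$.

\begin{proposition}\label{prop:orbits}
The map $Z_{hP} \arr \ol{Z}_{hP}$ is an equivalence.
\end{proposition}

\begin{proof}
The module $U'$ is canonically a commutative monoid object of $\Mod_R$. The functor $(-) \times U$ from modules to modules over $U$ preserves finite products. So it makes $A$ a commutative monoid object, with $\Map_{/U}(U,A) \simeq M$. It also induces a map of monoids $s \colon G \arr P$. Construction \ref{con:translation} gives $t \colon M \arr P$. In matrix form,
\[
s(a) = \begin{pmatrix} a & 0 \\ 0 & 1 \end{pmatrix}, \qquad
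t(x) = \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}, \qquad
t(x)s(a) = \begin{pmatrix} a & x \\ 0 & 1 \end{pmatrix}.
\]
Thus $M \times G \arr P$ is an equivalence of spaces.

Pullback along $0 \arr U$ preserves finite products and is left inverse to $(-) \times U$. It induces $q \colon P \arr G$ with $qs \simeq \id$. By the naturality of translations, $qt$ factors through the contractible monoid $\Map(0,U')$. So Lemma \ref{lem:stages} applies, and it suffices to show that $Z_{hM} \arr \ol{Z}_{hM}$ is an equivalence.

The monoid $M$ acts on $\Map_{/U}(T,A) \simeq M \times M$ by translation along precomposition with the fold map, which is the diagonal of $M$. Extension of scalars preserves direct sums, so it preserves the powers $(U')^r \oplus U$ of $A$. By naturality again, the map of $M$-spaces that it induces on $\Map_{/U}(T,A)$ is
\[
M \times M \arr \ol{M} \times \ol{M},
\]
with the diagonal translation actions. Here we use that $R^{k \times k} \arr \ol{R}^{\,k \times k}$ is a group completion. By Lemma \ref{lem:differences}, this map is an equivalence on homotopy orbits.

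The subspace $\ol{Z} \subset \ol{M} \times \ol{M}$ and its complement are both $M$-invariant unions of components, since translation does not change the class of $y - z$. The preimage of $\ol{Z}$ is $Z$. So $Z_{hM} \arr \ol{Z}_{hM}$ is a disjoint summand of an equivalence.
\end{proof}

Let $F_k = \GL_k(\ol{R})_{h\GL_k(R)}$ be the fiber of $B\GL_k(R) \arr B\GL_k(\ol{R})$.

\begin{proposition}\label{prop:null}
The stabilization map $F_k \arr F_{2k}$ is homotopic to a constant map.
\end{proposition}

\begin{proof}
The stabilization $G \arr \GL_{2k}(R)$ is the composite of $s$ with the forgetful map $P \arr \GL_{2k}(R)$, and this factorization is compatible with extension of scalars. Hence $F_k \arr F_{2k}$ factors through $\ol{P}_{hP} \arr F_{2k}$. We show that the latter map is null.

Choose a point $e \in \ol{Z}$, for instance the one with $y = 1$ and $z = 0$. Precomposition with $e$ commutes with the left actions. It gives the left square in the commutative diagram
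\[
\begin{array}{ccccc}
\ol{P}_{hP} & \overset{\simeq}{\arr} & \ol{Z}_{hP} & \overset{\simeq}{\longleftarrow} & Z_{hP} \\[3pt]
\big\downarrow & & \big\downarrow & & \big\downarrow \\[3pt]
F_{2k} & \overset{\simeq}{\arr} & F_{2k} & \longleftarrow & \GL_{2k}(R)_{h\GL_{2k}(R)}.
\end{array}
\]
The vertical maps forget the maps to $U$, and the right square comes from extension of scalars. The horizontal maps on the left are equivalences because $e$ is invertible. The upper right map is an equivalence by Proposition \ref{prop:orbits}. The lower right corner is contractible, so the middle vertical map is null. Hence so is the left one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
The target of the map is connected, and its fiber is $\colim_j F_{2^j}$. The spaces in this sequence are nonempty and the maps are null by Proposition \ref{prop:null}. So the fiber is contractible.
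\end{proof}

\section{Higher categories of vector spaces}\label{sec:higher}

We now iterate the matrix construction of Kapranov and Voevodsky. We describe higher categories by their nerves, which are multisimplicial spaces. Each step of the iteration adds one simplicial direction.

\begin{construction}
Let $R$ be a commutative semiring space. By (G3) and (G2), the spaces $N_q = \Fun([q], \Free(R))^{\simeq}$ form a simplicial commutative semiring. The unit $\bF \arr N_0$ sends a finite set $S$ to $R^S$. Define a simplicial commutative semiring, functorial in $R$, by
\[
\Mat_q(R) = N_q \times_{N_0^{q+1}} \bF^{q+1}.
\]
The fiber of $\Mat_q(R) \arr \bF^{q+1}$ over $(S_0, \dotsc, S_q)$ is
\begin{equation}\label{eq:fiber}
R^{S_1 \times S_0} \times \dotsm \times R^{S_q \times S_{q-1}}.
\end{equation}
Thus $\Mat(R)$ is a Segal space whose objects are finite sets and whose morphisms are matrices over $R$. Its addition is block sum and its multiplication is the Kronecker product.

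Call $R$ \emph{ranked} if it is equipped with a semiring map $R \arr \bZ$. In that case let $W_q(R) \subset \Mat_q(R)$ consist of the components on which all the $S_i$ have the same cardinality and each of the $q$ matrices has image over $\bZ$ of determinant $\pm 1$. These conditions hold for identity matrices, including the empty one. They are preserved by composition, block sum and Kronecker product. So $W(R)$ is a simplicial commutative semiring, and it is ranked by the cardinality of $S_0$.
\end{construction}

Let $V_1 \simeq \coprod_k BU(k)$ be the commutative semiring of finite-dimensional complex vector spaces, ranked by dimension. One model is the realization of $\Free(C(\Delta^\bullet, \bC))^{\simeq}$, where $C(\Delta^q, \bC)$ is the discrete ring of continuous functions on the $q$-simplex. Its group completion is $ku$.

\begin{definition}
Set $\cV_1 = \cW_1 = V_1$. For $n \geq 2$, define $(n-1)$-fold simplicial commutative semirings by applying the construction in each multidegree:
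\[
\cV_n = \Mat(\cV_{n-1}), \qquad \cW_n = W(\cW_{n-1}).
\]
We call $\cV_n$ the higher category of \emph{$n$-vector spaces}, and $\cW_n \subset \cV_n$ its \emph{weakly invertible part}. The realization $V_n = |\cW_n|$ is a ranked commutative semiring space. We write $V_{n,k}$ for its part of rank $k$.
\end{definition}

By \eqref{eq:fiber}, the morphisms from $S$ to $S'$ in $\cV_n$ form the higher category $\cV_{n-1}^{S' \times S}$. The linear isomorphisms at the last level are recorded as paths in $V_1$. For example, a morphism of $3$-vector spaces is a matrix of finite sets. A $2$-morphism between two such matrices consists of a matrix of vector spaces for each entry. In $\cW_3$, the determinant condition is imposed at both levels.

No completion enters these definitions. Induction using \eqref{eq:fiber} shows that in each multidegree, $\cW_n$ is a disjoint union of classifying spaces of compact Lie groups, built from unitary groups and permutations. A map into it is therefore a system of finite covering spaces and ordinary vector bundles.

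\begin{lemma}\label{lem:realization}
For $n \geq 2$ there is an equivalence of ranked commutative semirings $V_n \simeq |W(V_{n-1})|$.
\end{lemma}

\begin{proof}
It suffices to show that $|W_q(R_\bullet)| \arr W_q(|R_\bullet|)$ is an equivalence for every multisimplicial ranked commutative semiring $R_\bullet$. Both sides map to $W_q(\bZ)$. Colimits of spaces commute with base change, so we may compare fibers. A point of $W_q(\bZ)$ is a list of finite sets and integer matrices. By \eqref{eq:fiber}, the fiber of $W_q(R)$ over it is the product, over all entries $d$ of these matrices, of the rank $d$ part of $R$. Realization commutes with finite products, so the map of fibers is an equivalence.
\end{proof}

\begin{lemma}\label{lem:components}
Let $R$ be a ranked commutative semiring whose rank map induces an isomorphism $\pi_0 \ol{R} \cong \bZ$. There is a natural equivalence
\[
|W(R)| \simeq \coprod_{k \geq 0} B\GL_k(R),
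\]
under which addition of $1$ is stabilization. If $R$ is a ring spectrum, then $|W(R)| \simeq \Free(R)^{\simeq}$ as commutative semirings.
\end{lemma}

\begin{proof}
The rank $k$ part of $W(R)$ is a Segal space whose space of objects is $B\Sigma_k$. Restricting its objects along $\ast \arr B\Sigma_k$ gives the nerve of the monoid $\GL_k(R)$. The map from this nerve is fully faithful and essentially surjective. Such a map of Segal spaces induces an equivalence on mapping spaces into every complete Segal space \cite[Theorem 7.7]{Rezk}. Constant simplicial spaces are complete, so it induces an equivalence on realizations. Addition of $1$ is given by the functor $(-) \oplus R$, which defines stabilization.

If $R$ is a ring spectrum, weakly invertible matrices are equivalences. The projection $W_q(R) \arr N_q$ then lands in the strings of equivalences, which form the constant simplicial semiring on $\Free(R)^{\simeq} = \coprod_k B\Aut(R^k)$. By the first part, the resulting map $|W(R)| \arr \Free(R)^{\simeq}$ is an equivalence.
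\end{proof}

By induction, the two lemmas show that $\pi_0 V_n = \bN$ and that
\begin{equation}\label{eq:Vnk}
V_{n,k} \simeq B\GL_k(V_{n-1}) \qquad (n \geq 2).
\end{equation}
We can now identify the group completion of $V_n$.

\begin{theorem}\label{thm:ring}
If $R$ is a commutative semiring space with $\pi_0 R = \bN$, there is a natural equivalence of $E_\infty$ ring spectra $\ol{|W(R)|} \simeq K(\ol{R})$. Consequently $\ol{V}_n \simeq \fa_n$ as $E_\infty$ ring spectra, for every $n \geq 1$.
\end{theorem}

\begin{proof}
The map $R \arr \ol{R}$ induces a map of commutative semirings
\[
|W(R)| \arr |W(\ol{R})| \simeq \Free(\ol{R})^{\simeq}.
\]
By (G1) and \eqref{eq:K}, its group completion is a map of $E_\infty$ rings $\ol{|W(R)|} \arr K(\ol{R})$.

Let $L = \coprod_k L_k$ be a commutative monoid with $\pi_0 L = \bN$. The group completion theorem \cite{McS} says that $\bZ \times \colim_k L_k \arr \ol{L}$ is a homology isomorphism. By Lemma \ref{lem:components} and Theorem \ref{thm:comparison}, our map is therefore a homology isomorphism of infinite loop spaces, and so an equivalence. Finally, Lemma \ref{lem:realization} gives $\ol{V}_n \simeq K(\ol{V}_{n-1})$, and the last claim follows by induction from $\ol{V}_1 = ku$.
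\end{proof}

\section{The classification of $n$-vector bundles}\label{sec:classification}

In this section we define $n$-vector bundles by cocycles, classify them, and compare them with bundles of module spectra.

Let $D_n$ be the diagonal simplicial space of $\cW_n$; for $n = 1$ this is the constant simplicial space on $V_1$. For a simplicial set $K$, the space of \emph{cocycles} on $K$ is the mapping space of simplicial spaces
\[
\Bun_n(K) = \Map(K, D_n).
\]
It is a commutative semiring, and realization is a semiring map $\Bun_n(K) \arr \Map(|K|, V_n)$.

For $n = 1$, a cocycle is a vector bundle on $|K|$. For $n = 2$, it assigns a basis to each vertex and a weakly invertible matrix $E^{\alpha\beta}$ of vector bundles to each edge, with coherent identifications $E^{\beta\gamma} E^{\alpha\beta} \cong E^{\alpha\gamma}$ over the triangles. This is the simplicial form of the charted $2$-vector bundles of \cite{BDR, BBK}. For $n \geq 3$, a $q$-simplex carries a $q \times \dotsm \times q$ grid of composable cells. The additional directions contain the weakly invertible higher morphisms that relate $E^{\beta\gamma}E^{\alpha\beta}$ to $E^{\alpha\gamma}$.

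It is convenient to represent cocycles by strict maps. Choose a Reedy fibrant bisimplicial set $(q,m) \mapsto D_{q,m}$ modeling $D_n$, and let $B_n$ be the simplicial set $D_{\bullet, 0}$. The points of $\Bun_n(K)$ are then the simplicial maps $K \arr B_n$.

\begin{lemma}
The map $|B_n| \arr |D_n| \simeq V_n$ is an equivalence.
\end{lemma}

\begin{proof}
Restriction to a vertex gives a map $D_{\bullet, m} \arr D_{\bullet, 0}$. A lifting problem for it against $\partial \Delta^q \subset \Delta^q$ is adjoint to a lifting problem for the $q$th matching map against $\Delta^0 \subset \Delta^m$. The matching map is a Kan fibration, so the lift exists. Thus $D_{\bullet,m} \arr D_{\bullet,0}$ is a trivial fibration, and its section $D_{\bullet,0} \arr D_{\bullet,m}$ is a weak equivalence. Now realize in $m$.
\end{proof}

\begin{definition}\label{def:bundle}
An \emph{$n$-vector bundle} over a CW complex $X$ is a triple $(K,a,E)$, where $K$ is a simplicial set, $a \colon |K| \arr X$ is a homotopy equivalence, and $E \colon K \arr B_n$ is a cocycle. We say that $(K,a,E)$ \emph{refines} $(K',a',E')$ if there is a simplicial map $f \colon K \arr K'$ with $E = E'f$ and $a \simeq a'|f|$. \emph{Equivalence} of bundles is the equivalence relation generated by refinement.
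\end{definition}

The simplicial set $K$ plays the role of an atlas. It may be a triangulation of $X$ or the nerve of an ordered good cover. The following standard lemma produces atlases; compare Jardine's treatment of cocycles \cite{Jar}.

\begin{lemma}\label{lem:model}
Let $B$ be a simplicial set and let $u \colon Y \arr |B|$ be a map from a CW complex. There are a simplicial map $E_u \colon L \arr B$ and a homotopy equivalence $b \colon |L| \arr Y$ with $ub \simeq |E_u|$ which have the following property. If $E \colon K \arr B$ is simplicial and $v \colon |K| \arr Y$ satisfies $uv \simeq |E|$, then there is a simplicial map $f \colon K \arr L$ with $E_u f = E$ and $b|f| \simeq v$.
\end{lemma}

\begin{proof}
Factor $\operatorname{Sing} u$ as a weak equivalence $\operatorname{Sing} Y \arr \widehat{L}$ followed by a Kan fibration $\widehat{L} \arr \operatorname{Sing}|B|$. Let $E_u \colon L \arr B$ be the pullback of this fibration along $B \arr \operatorname{Sing}|B|$. By right properness $L \arr \widehat{L}$ is a weak equivalence, and this gives $b$. The map $v$ gives $K \arr \widehat{L}$, which covers $E$ up to homotopy. Lifting that homotopy, we may arrange that it covers $E$ strictly. It then factors through $L$.
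\end{proof}

\begin{proposition}\label{prop:classification}
Sending $(K,a,E)$ to $|E| \circ a^{-1}$ is a bijection from the equivalence classes of $n$-vector bundles over $X$ to $[X,V_n]$. If $X$ is a finite simplicial complex, every class is represented by a cocycle on an iterated barycentric subdivision of $X$.
\end{proposition}

\begin{proof}
Refinement does not change the homotopy class. Given $u \colon X \arr |B_n|$, Lemma \ref{lem:model} gives a bundle $(L,b,E_u)$ with class $u$, and shows that every bundle with class $u$ refines it. The last claim follows from Kan's simplicial approximation theorem \cite{Kan}: for finite $K$, every homotopy class $|K| \arr |B|$ is represented by a simplicial map $\operatorname{sd}^r K \arr B$ for some $r$.
\end{proof}

\begin{remark}
By \eqref{eq:Vnk}, $V_{n,1} \simeq BV_{n-1,1}$, so $V_{n,1}$ is an Eilenberg--Mac\,Lane space $K(\bZ,n+1)$. The $n$-vector bundles of rank one are therefore classified by $H^{n+1}(X;\bZ)$. They are the higher gerbes, as anticipated in \cite{LSW}.
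\end{remark}

We now recall Lind's classification theorem \cite[Theorem 1.2]{Lind}. For a ring spectrum $R$, an $R$-module $N$ and a CW complex $X$, the equivalence classes of parametrized $R$-modules over $X$ with fiber $N$ are in natural bijection with $[X, B\Aut_R N]$. So the map
\[
V_{n,k} \simeq B\GL_k(V_{n-1}) \arr B\GL_k(\ol{V}_{n-1}) \simeq B\GL_k(\fa_{n-1})
\]
assigns a bundle of free $\fa_{n-1}$-modules of rank $k$ to each $n$-vector bundle of rank $k$.

\begin{theorem}\label{thm:decat}
Let $n \geq 2$ and let $X$ be a finite CW complex. On equivalence classes of bundles over $X$, this assignment induces a bijection
\[
\colim_k \{\text{$n$-vector bundles of rank $k$}\} \cong \colim_k \{\text{free $\fa_{n-1}$-bundles of rank $k$}\},
\]
where the colimits are formed by adding trivial bundles.
\end{theorem}

\begin{proof}
Since $X$ is finite, $[X,-]$ commutes with sequential colimits. By the two classification theorems, the map is obtained by applying $[X,-]$ to the equivalence of Theorem \ref{thm:comparison} for $R = V_{n-1}$.
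\end{proof}

\section{Lifted $n$-vector bundles and iterated algebraic $K$-theory}\label{sec:lifted}

It remains to pass from bundles to $K$-theory. We follow the method of \cite{Kar, BDR, Lind}.

A map is \emph{acyclic} if its homotopy fibers have the integral homology of a point. We use the following standard facts \cite{HH}.
\begin{itemize}
\item[(A1)] Acyclic maps are closed under composition, pullback, pushout, finite products and sequential colimits. If $a$ and $ba$ are acyclic, then so is $b$.
\item[(A2)] An acyclic map is surjective on fundamental groups, with perfect kernels. It is an equivalence if these kernels are trivial.
\item[(A3)] If $Y \arr X$ is acyclic and the fundamental groups of $T$ have no nontrivial perfect subgroups, then $\Map(X,T) \arr \Map(Y,T)$ is an equivalence.
\end{itemize}
We write $T \arr T^+$ for the acyclic map which kills the maximal perfect subgroup of the fundamental group of each component. The space $T^+$ satisfies the hypothesis of (A3), and $(-)^+$ preserves finite products. Hence $[X,V_n^+]$ is a commutative semiring. By (A3), the map $V_n \arr \ol{V}_n$ extends over $V_n^+$ and induces a homomorphism of semirings $[X,V_n^+] \arr [X,\ol{V}_n]$.

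\begin{definition}
A \emph{lifted $n$-vector bundle} over $X$ is a triple $(K,a,E)$ as in Definition \ref{def:bundle}, except that $a \colon |K| \arr X$ is only required to be acyclic. Refinement and equivalence are defined as before.
\end{definition}

To add or multiply $(K,a,E)$ and $(K',a',E')$, use Lemma \ref{lem:model} to choose a simplicial map $L \arr K \times K'$ modeling the homotopy fiber product $|K| \times_X |K'|$. The map $|L| \arr X$ is acyclic. Pull both cocycles back to $L$, and add or multiply them in $\Bun_n(L)$. Pullback along a map $X' \arr X$ is defined in the same way.

\begin{proposition}\label{prop:lifted}
These operations are well defined on equivalence classes. The resulting semiring of lifted $n$-vector bundles over $X$ is naturally isomorphic to $[X,V_n^+]$.
\end{proposition}

\begin{proof}
Write $j \colon V_n \arr V_n^+$. By (A3), a lifted bundle $(K,a,E)$ determines a unique class $g \in [X,V_n^+]$ with $ga \simeq j|E|$. By uniqueness, $g$ is unchanged by refinement and is compatible with sums, products and pullbacks. It remains to show that $g$ is a complete invariant and takes every value.

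Given $g$, let $Y$ be the homotopy pullback of $g$ and $j$, with projections $p \colon Y \arr X$ and $u \colon Y \arr V_n$. The map $p$ is acyclic. Lemma \ref{lem:model} gives a lifted bundle $(L,pb,E_u)$ with invariant $g$. Suppose that $(K,a,E)$ also has invariant $g$. A homotopy $ga \simeq j|E|$ gives a map $v \colon |K| \arr Y$ with $pv \simeq a$ and $uv \simeq |E|$. By the lemma, $(K,a,E)$ refines $(L,pb,E_u)$.
\end{proof}

Let $V_{n,\infty} = \colim_k V_{n,k}$, and let $\ol{V}_{n,0}$ be the component of zero in $\ol{V}_n$. The unit $\bF \arr V_n$ gives a homomorphism from the alternating group $A_5$ to $\pi_1 V_{n,k}$ for $5 \leq k \leq \infty$. The next lemma shows that the plus construction need only kill this one finite group.

\begin{lemma}\label{lem:A5}
Let $n \geq 2$, and let $b \colon V_{n,\infty} \arr T$ be an acyclic map which kills the image of $A_5$. Then the canonical map $c \colon V_{n,\infty} \arr \ol{V}_{n,0}$ extends to an equivalence $T \arr \ol{V}_{n,0}$.
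\end{lemma}

\begin{proof}
By \eqref{eq:Vnk} and Theorem \ref{thm:comparison}, $\pi_1 V_{n,\infty} \cong \GL_\infty(\bZ)$. Under this isomorphism $A_5$ maps to permutation matrices. The strong form of the group completion theorem \cite{McS, RW} says that $c$ is acyclic. Its kernel on $\pi_1$ is perfect, so it is contained in $\SL_\infty(\bZ)$. By (A3) and (A1), $c$ extends to an acyclic map $T \arr \ol{V}_{n,0}$. By (A2), it now suffices to show that $b$ kills $\SL_\infty(\bZ)$.

Let $e_{ij}$ denote the elementary matrices, and let $\sigma \in A_5$ fix $1$ and send $2$ to $3$. Then
\[
e_{12}\, \sigma\, e_{12}^{-1} \sigma^{-1} = e_{12}\, e_{13}^{-1} = e_{23}\, e_{12}\, e_{23}^{-1}.
\]
So $b$ kills $e_{12}$, and the conjugates of $e_{12}$ generate $\SL_\infty(\bZ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_n = \bZ \times \colim_k V_{n,k}^+$ be the telescope of the map $V_n^+ \arr V_n^+$ given by adding $1$. We claim that $T_n \arr \ol{V}_n$ is an equivalence. For $n = 1$, both sides are $\bZ \times BU$. For $n \geq 2$, the map $V_{n,\infty} \arr \colim_k V_{n,k}^+$ is acyclic by (A1). It kills the image of $A_5$, since that image is already a perfect subgroup at the stage $k = 5$. The claim follows from Lemma \ref{lem:A5}.

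Since $X$ is finite, we obtain
\[
\colim \bigl( [X,V_n^+] \xrightarrow{+1} [X,V_n^+] \xrightarrow{+1} \dotsm \bigr) \cong [X,T_n] \cong [X,\ol{V}_n].
\]
The left side is the additive monoid $[X,V_n^+]$ with an inverse of $1$ adjoined. The right side is a group. So the semiring homomorphism $[X,V_n^+] \arr [X,\ol{V}_n]$ exhibits its target as the Grothendieck ring of its source. The source is the semiring of lifted $n$-vector bundles by Proposition \ref{prop:lifted}. The target is the ring $\fa_n^0(X)$ by Theorem \ref{thm:ring}.
\end{proof}

The cover built in Proposition \ref{prop:lifted} is usually infinite. It can be replaced by a finite one, in the spirit of Hausmann and Vogel \cite{HV}. A cohomology class is then described by finitely many finite sets, vector bundles and identifications among them.

\begin{proposition}
Let $X$ be a finite connected complex. Every class in $\fa_n^0(X)$ differs by an integer from the class of a lifted $n$-vector bundle $(K,a,E)$ in which $K$ is a finite simplicial complex.\end{proposition}

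\begin{proof}
This is classical for $n = 1$, so let $n \geq 2$. Let $Q$ be the presentation complex of the binary icosahedral group $\langle x,y \mid x^3 = y^5 = (xy)^2 \rangle$. It is a finite acyclic complex whose fundamental group surjects onto $A_5$. For $k \geq 5$, let $C_k$ be the mapping cone of $Q \arr BA_5 \arr V_{n,k}$. The map $V_{n,k} \arr C_k$ is acyclic, and Lemma \ref{lem:A5} gives $\colim_k C_k \simeq \ol{V}_{n,0}$. Up to an integer, the given class is therefore represented by a map $g \colon X \arr C_k$.

Cover $C_k$ by a neighborhood of $V_{n,k}$ and a contractible neighborhood of the cone point, with intersection equivalent to $Q$. We may assume that $X$ is a simplicial complex. After subdivision it is a union of subcomplexes $X_0$ and $X_1$ which $g$ maps into these two neighborhoods. Write $X_{01}$ for their intersection. Then $g$ is obtained by taking homotopy pushouts of a map of diagrams
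\[
(X_0 \leftarrow X_{01} \rightarrow X_1) \arr (V_{n,k} \leftarrow Q \rightarrow \ast).
\]
Using the graph of $X_{01} \arr Q$, we lift this to a map of diagrams
\[
(X_0 \leftarrow X_{01} \rightarrow X_1 \times Q) \arr (V_{n,k} \leftarrow Q \rightarrow Q).
\]
On homotopy pushouts we get a map $Y \arr V_{n,k}$ covering $g$, where $Y$ has the homotopy type of a finite complex. The map $Y \arr X$ is a pushout of $X_1 \times Q \arr X_1$, so it is acyclic. Finally, Proposition \ref{prop:classification} represents $Y \arr V_{n,k}$ by a cocycle on a finite simplicial complex equivalent to $Y$.
\end{proof}

\begin{remark}
The lifts cannot be omitted for any $n \geq 2$. The image of an unlifted $n$-vector bundle under $\fa_n = K(\fa_{n-1}) \arr K(\bZ)$ factors through some $B\GL_k(\bZ)$. Over $S^2$ it is therefore constant. On the other hand, $\eta^2 \in \pi_2 \fa_n$ maps to the nonzero element of $K_2(\bZ)$.
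\end{remark}

\begin{remark}
For $n \geq 2$, the proofs use only that $V_1$ is a commutative semiring space with $\pi_0 V_1 = \bN$. Starting from the groupoid of finite-dimensional vector spaces over a field $F$, they identify the Grothendieck ring of lifted $n$-vector bundles with $K^{(n)}(F)^0(X)$. Starting from finite sets, they give cocycles for the $(n-1)$-fold iterated $K$-theory of the sphere spectrum.
\end{remark}

\end{document}
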